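\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Refraction billiards and Rutherford's formula]
{Chaos in refraction galactic billiards\\ via Rutherford's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Barutello, De Blasi and Terracini: a
refraction billiard with a Keplerian inner potential and a harmonic outer one
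is topologically chaotic at high inner energies, provided the interface has
two non-degenerate central configurations which are not antipodal. We take as
unknowns the angular momenta of the inner arcs. Rutherford's scattering
formula turns the dynamics into a scalar recurrence for these numbers, and the
recurrence is a contraction. No action functional, fixed-ends Kepler problem
or asymptotic expansion is needed.
\end{abstract}

\maketitle

\section{Introduction}

Chaos is expected in many models of Celestial Mechanics, but it can seldom be
established by elementary means. We show that the refraction galactic billiard
is one of the cases where it can. In this model, suggested by the motion of a
star in an elliptic galaxy with a central black hole \cite{DEK} and studied in
\cite{DT1,DT2}, a particle feels a Keplerian attraction inside a bounded domain
and a harmonic one outside, and it is refracted at the interface. Barutello,
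De Blasi and Terracini \cite[Theorems 1.12 and 4.7]{BDT} showed that, under a
simple condition on the interface and at high inner energies, the system
contains a subshift of finite type. Our purpose is to give a simpler proof of
their theorem, under the same hypotheses.

The argument of \cite{BDT} is variational. One solves the outer and inner
fixed-ends problems, expresses Snell's law through the Jacobi length, and
expands the length of a Keplerian arc at high energy with $C^2$ control of the
remainder. Periodic words are realized by the Poincar\'e--Miranda theorem and
general words by a limit, while continuity and injectivity of the coding are
treated separately. Related shadowing constructions are used for spatial
billiards in \cite{DB}, for Kepler billiards in \cite{BBDT} and for two-centre
billiards in \cite{BaT}. As noted in \cite{BDT}, injectivity can also be
obtained from the implicit function theorem, following Bolotin and MacKay
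\cite{BM} and Bolotin \cite{Bo}. That route again rests on the asymptotics of
the action of near-collision arcs.

We replace this analysis by an exact identity. By Rutherford's formula
\cite{Ru}, the angular momentum of a Keplerian hyperbola is a small constant
times an explicit function of its two asymptotic directions. On the other hand,
near a non-degenerate central configuration an outer arc is determined by the
angular momenta of the two inner arcs adjacent to it. Hence the rescaled
angular momenta $\lambda_k$ of the successive inner arcs satisfy a recurrence
\[
 \lambda_k=\delta\,\Phi_k(\lambda_{k-1},\lambda_k,\lambda_{k+1}),
\]
where the $\Phi_k$ are uniformly Lipschitz and $\delta$ is inversely
proportional to the inner energy. Existence, uniqueness and continuity of the
coding all follow from this one equation.

The use of a contraction on sequences, and the exponential estimate which gives
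continuity, are borrowed from the anti-integrable limit of Aubry and Abramovici
\cite{AA}; see \cite[Section 2]{BoT}. The view of a near-collision as a
Keplerian scattering is central to the work of Klein and Knauf \cite{KK,Kn} on
the $n$-centre problem, and Levi-Civita coordinates \cite{LC} are used in
\cite{BDT} too. Our contribution is the choice of unknowns and the reduction to
the recurrence above.

\subsection*{Description of the model}
We identify $\R^2$ with $\C$ and write $z\wedge u\doteq\operatorname{Im}(\bar zu)$.
Let $D\ni0$ be a bounded open domain whose boundary is a simple closed $C^1$
curve $\gamma$, parametrized counterclockwise by arc length. Its unit tangent
is $t\doteq\dot\gamma$ and its outward unit normal is $n\doteq-it$. Given
$\mathcal E,\omega,\mu>0$ and a large parameter $h$, put
\[
 V_E(z)\doteq\mathcal E-\frac{\omega^2}{2}|z|^2,\qquad
 V_I(z)\doteq\mathcal E+h+\frac{\mu}{|z|},
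\]
and assume that $V_E>0$ on $\overline D$. The particle obeys $z''=\nabla V$ and
$|z'|^2=2V$, with $V=V_E$ outside $D$ (\emph{outer arcs}) and $V=V_I$ inside
(\emph{inner arcs}). Collisions with the origin are continued by reflection,
that is, by Levi-Civita regularization. At the interface Snell's law
$\sqrt{V_E}\sin\alpha_E=\sqrt{V_I}\sin\alpha_I$ holds, the angles being measured
from the normal. Equivalently, \emph{the tangential component of the velocity
is preserved}.

An outer arc is described by its initial condition $x=(\xi,p)$, where
$p^2<2V_E(\gamma(\xi))$. It leaves $\gamma(\xi)$ with velocity
\[
 v(x)\doteq p\,t(\xi)+\sqrt{2V_E(\gamma(\xi))-p^2}\;n(\xi).
\]
The \emph{first return map} $\F$ follows this arc, then the refracted inner
arc, and returns the initial condition of the next outer arc. It is defined
when the outer arc comes back transversally and the inner arc is refracted into
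a transversal outer one. By reversibility, $\F$ is injective.

\subsection*{Statement of the result}

\begin{definition}
A point $P=\gamma(\bar\xi)$ is a \emph{central configuration} if $\bar\xi$ is a
critical point of $|\gamma|$ and the half-line from $0$ through $P$ meets
$\partial D$ at $P$ only. It is \emph{non-degenerate} if $\gamma$ is $C^2$ near
$\bar\xi$ and $|\gamma|''(\bar\xi)\neq0$. Two central configurations are
\emph{antipodal} if $0$ lies on the segment joining them.
\end{definition}

The initial condition $\bar x\doteq(\bar\xi,0)$ generates a radial trajectory,
called \emph{homothetic}. Given distinct central configurations
$P_1,\dots,P_m$, with homothetic initial conditions $\bar x_1,\dots,\bar x_m$,
the set of \emph{admissible words} is
\[
 \mathcal L\doteq\bigl\{\ell\in\{1,\dots,m\}^{\Z}:\
 P_{\ell_k}\text{ and }P_{\ell_{k+1}}\text{ are not antipodal, for all }k\bigr\}.
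\]
It is compact in the product topology and invariant under the shift
$(\sigma\ell)_k\doteq\ell_{k+1}$.

\begin{theorem}\label{thm:main}
Let $P_1,\dots,P_m$, $m\ge2$, be non-degenerate central configurations, not
antipodal if $m=2$. There are arbitrarily small disjoint neighbourhoods $U_i$ of
the points $\bar x_i$, independent of $h$, such that the following holds for all
large $h$. Let $X$ be the set of all $x$ for which there is $\ell\in\mathcal L$
with
\[
 \F^k(x)\in U_{\ell_k}\qquad\text{for every }k\in\Z,
\]
and put $\pi(x)\doteq\ell$. Then $\pi:X\to\mathcal L$ is a homeomorphism and
$\pi\circ\F=\sigma\circ\pi$. In particular $X$ is compact and $\F|_X$ is
topologically chaotic: it is topologically mixing, has dense periodic points,
depends sensitively on initial conditions and has positive entropy.
\end{theorem}

Remark \ref{rem:X} identifies $X$ and $\pi$ with the set and the projection of
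\cite{BDT}. The proof uses only elementary facts on differential equations, the
implicit function theorem and the contraction principle. Section
\ref{sec:local} deals with one central configuration, Section \ref{sec:symb}
proves the theorem, and Appendix \ref{app} contains the computation on the
Kepler problem.

\section{Outer arcs near a central configuration}\label{sec:local}

Fix a non-degenerate central configuration $P=\gamma(\bar\xi)$. The half-line
through $P$ lies in $D$ before $P$ and outside $\overline D$ after it, and
$n(\bar\xi)=P/|P|$.

\begin{lemma}\label{lem:outer}
For $x=(\xi,p)$ near $\bar x$, the outer arc returns transversally to
$\partial D$, at a point $\gamma(\hat\xi)$ and with tangential velocity $\hat p$.
The map $x\mapsto(\hat\xi,\hat p)$ is $C^1$, fixes $\bar x$, and satisfies
$\partial_p\hat\xi(\bar x)\ne0$.
\end{lemma}

\begin{proof}
The arc is $z(s)=\gamma(\xi)\cos\omega s+v(x)\,\omega^{-1}\sin\omega s$. For
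$x=\bar x$ it moves radially outwards and comes back to $P$ at a time
$\overline T\in(0,\pi/\omega)$. It is transversal to $\partial D$ at both ends
and avoids $\overline D$ in between. So, by the implicit function theorem, the
first return time $T$ and the pair $(\hat\xi,\hat p)$ are $C^1$ functions of $x$
near $\bar x$. For $\xi=\bar\xi$, the wedge product of $P$ with
$\gamma(\hat\xi)=z(T)$ gives
\[
 P\wedge\gamma(\hat\xi)=p\,\bigl(P\wedge t(\bar\xi)\bigr)\,\omega^{-1}\sin\omega T .
\]
Differentiating at $p=0$, we find
$\partial_p\hat\xi(\bar x)=\omega^{-1}\sin\omega\overline T\neq0$.
\end{proof}

We now rescale the inner motion. Put
\[
 \eps\doteq\bigl(2(\mathcal E+h)\bigr)^{-1/2},\qquad\delta\doteq\mu\eps^2,
\]
and let $u$ be $\eps$ times the velocity. In the correspondingly rescaled time,
inner arcs solve
\begin{equation}\label{eq:kepler}
 \frac{dz}{ds}=u,\qquad \frac{du}{ds}=-\delta\frac{z}{|z|^3},\qquad
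 |u|^2=1+\frac{2\delta}{|z|}.
\end{equation}
To a \emph{state} $S=(z,u)$, with $z\ne0$ and $u$ satisfying the last equality,
we attach
\begin{equation}\label{eq:integrals}
 \Lambda(S)\doteq z\wedge u,\qquad
 \Theta_\pm(S)\doteq2\arg\bigl(z\pm|z|u\bigr)-\arg z\pmod{2\pi}.
\end{equation}
These are the angular momentum and, as Appendix \ref{app} shows, the polar
angles of the past ($-$) and future ($+$) ends of the hyperbola through $S$.

By Snell's law, the outer arc $x$ is preceded by an inner arc with final state
$S^\out$ and followed by one with initial state $S^\inn$, where
\begin{align*}
 S^\out(x,\eps)&\doteq\Bigl(\gamma(\xi),\ \eps p\,t(\xi)
   +\sqrt{1+2\delta/|\gamma(\xi)|-\eps^2p^2}\;n(\xi)\Bigr),\\
 S^\inn(x,\eps)&\doteq\Bigl(\gamma(\hat\xi),\ \eps\hat p\,t(\hat\xi)
   -\sqrt{1+2\delta/|\gamma(\hat\xi)|-\eps^2\hat p^2}\;n(\hat\xi)\Bigr).
\end{align*}
These formulas define $C^1$ functions of $(x,\eps)$ on a full neighbourhood of
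$(\bar x,0)$, where they take the values $(P,P/|P|)$ and $(P,-P/|P|)$. Therefore
\[
 \Lambda^\out\doteq\Lambda(S^\out),\quad \Lambda^\inn\doteq\Lambda(S^\inn),\quad
 \Theta^\out\doteq\Theta_+(S^\out),\quad \Theta^\inn\doteq\Theta_-(S^\inn)
\]
are $C^1$ near $(\bar x,0)$ as well, and
\begin{equation}\label{eq:theta0}
 \Theta^\out(\bar x,0)=\Theta^\inn(\bar x,0)=\arg P .
\end{equation}
The next lemma says that the two angular momenta are coordinates on the set of
outer arcs. It is the only place where we use $|\gamma|''(\bar\xi)\ne0$.

\begin{lemma}\label{lem:chart}
For every sufficiently small neighbourhood $U$ of $\bar x$ there is $\eta>0$
such that, for $|\lambda|,|\lambda'|,|\eps|\le\eta$, the system
\[
 \Lambda^\out(x,\eps)=\lambda,\qquad\Lambda^\inn(x,\eps)=\lambda'
\]
has exactly one solution $x=\Gamma(\lambda,\lambda',\eps)$ in $U$. The map
$\Gamma$ is $C^1$ and $\Gamma(0,0,\eps)=\bar x$.
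\end{lemma}

\begin{proof}
Both angular momenta vanish at $(\bar x,\eps)$ for every $\eps$. Let
$f\doteq|\gamma|^2/2$, so that $\gamma\wedge n=-f'$ and
$f''(\bar\xi)=|P|\,|\gamma|''(\bar\xi)\ne0$. At $\eps=0$ we have
\[
 (\Lambda^\out,\Lambda^\inn)=\bigl(-f'(\xi),\,f'(\hat\xi)\bigr).
\]
The Jacobian determinant of this map at $\bar x$ is
$-f''(\bar\xi)^2\,\partial_p\hat\xi(\bar x)\neq0$, and the implicit function
theorem applies.
\end{proof}

Fix once and for all a closed disc $B\subset D$ centred at the origin.

\begin{lemma}\label{lem:legs}
For $(x,\eps)$ near $(\bar x,0)$, the solution of \eqref{eq:kepler} followed
forward from $S^\inn(x,\eps)$ enters $D$ and stays there until it reaches $B$.
So does the solution followed backward from $S^\out(x,\eps)$.
\end{lemma}

\begin{proof}
At $(\bar x,0)$ we have $\delta=0$, and both solutions run along the segment
from $P$ towards $0$. Stop them at an interior point of $B$ other than $0$. The
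resulting path leaves $\partial D$ transversally, then stays in $D$, and avoids
the singularity. These properties persist under small changes of $\delta$ and of
the initial state.
\end{proof}

\section{Construction of the symbolic dynamics}\label{sec:symb}

\subsection{The transition rule}
We apply Section \ref{sec:local} to each $P_i$. Call a pair $(i,j)$
\emph{allowed} if $P_i$ and $P_j$ are not antipodal; this includes $i=j$. For
such a pair $\arg P_i-\arg P_j\not\equiv\pi\pmod{2\pi}$, so by \eqref{eq:theta0}
the function
\[
 R_{ij}(x,y,\eps)\doteq\tan\frac{\Theta^\inn(x,\eps)-\Theta^\out(y,\eps)}{2}
\]
is $C^1$ near $(\bar x_i,\bar x_j,0)$. Choose small disjoint neighbourhoods
$U_i$ of the $\bar x_i$, and then $\eta>0$, so that for $|\eps|\le\eta$ the three
lemmas above hold on every $U_i$, and $R_{ij}$ is $C^1$ and uniformly bounded on
$U_i\times U_j$ for every allowed pair. Let $\Gamma_i$ be the map of Lemma
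\ref{lem:chart} at $P_i$. From now on we omit the argument $\eps$.

\begin{proposition}\label{prop:rule}
Let $0<\eps\le\eta$, let $(i,j)$ be allowed, and let $x\in U_i$, $y\in U_j$.
Then $\F(x)=y$ if and only if
\begin{equation}\label{eq:rule}
 \Lambda^\inn(x)=\Lambda^\out(y)=\delta\,R_{ij}(x,y).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ruth}(i), condition \eqref{eq:rule} says that $S^\inn(x)$ and
$S^\out(y)$ lie on the same Kepler orbit. This is certainly so if $\F(x)=y$.

Conversely, let one orbit pass through these states at times $s_1$ and $s_2$. By
Lemma \ref{lem:ruth}(ii), the times it spends in $B$ form an interval $J$, which
contains neither $s_1$ nor $s_2$. By Lemma \ref{lem:legs}, the orbit reaches $B$
within $D$ both forward from $s_1$ and backward from $s_2$. Hence $s_1<J<s_2$ and
the orbit lies in $D$ throughout $(s_1,s_2)$. It is thus an inner arc from
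$S^\inn(x)$ to $S^\out(y)$, which means that $\F(x)=y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For an allowed pair put
\[
 \Phi_{ij}(\lambda_-,\lambda,\lambda_+)\doteq
 R_{ij}\bigl(\Gamma_i(\lambda_-,\lambda),\Gamma_j(\lambda,\lambda_+)\bigr).
\]
These finitely many functions are $C^1$ in $(\lambda_-,\lambda,\lambda_+,\eps)$
on the compact cube $[-\eta,\eta]^4$. So there is $M$, independent of $\eps$,
which bounds all the $|R_{ij}|$ and is a Lipschitz constant for all the
$\Phi_{ij}$ in the maximum norm. Take $h$ so large that
\[
 \eps\le\eta,\qquad M\delta\le\min\{\eta,1/2\}.
\]

\smallskip\noindent\emph{Reduction to a recurrence.}
Fix $\ell\in\mathcal L$. We claim that the orbits $(x_k)_{k\in\Z}$ of $\F$ with
$x_k\in U_{\ell_k}$ are exactly the sequences
\begin{equation}\label{eq:xk}
 x_k=\Gamma_{\ell_k}(\lambda_{k-1},\lambda_k),
\end{equation}
where $(\lambda_k)\in[-\eta,\eta]^{\Z}$ solves
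\begin{equation}\label{eq:rec}
 \lambda_k=\delta\,\Phi_{\ell_k\ell_{k+1}}(\lambda_{k-1},\lambda_k,\lambda_{k+1}),
 \qquad k\in\Z.
\end{equation}
Indeed, given such an orbit, Proposition \ref{prop:rule} lets us define
$\lambda_k\doteq\Lambda^\inn(x_k)=\Lambda^\out(x_{k+1})$ and gives
$|\lambda_k|\le M\delta\le\eta$. Then Lemma \ref{lem:chart} yields \eqref{eq:xk},
and \eqref{eq:rule} becomes \eqref{eq:rec}. Conversely, \eqref{eq:xk} and
\eqref{eq:rec} imply \eqref{eq:rule} for each pair $x_k,x_{k+1}$, so that
$\F(x_k)=x_{k+1}$.

\smallskip\noindent\emph{Bijectivity.}
The right-hand side of \eqref{eq:rec} maps $[-\eta,\eta]^{\Z}$ into itself and is
$\frac12$-Lipschitz for the supremum norm. It therefore has exactly one fixed
point, and every word is realized by exactly one orbit. The map $\pi$ is well
defined because the $U_i$ are disjoint, and we have just shown that it is
bijective. By definition $\F(X)=X$ and $\pi\circ\F=\sigma\circ\pi$.

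\smallskip\noindent\emph{Continuity.}
Let two words agree for $|k|\le N$, let $(\lambda_k)$ and $(\tilde\lambda_k)$ be
the corresponding solutions, and put
\[
 d_r\doteq\max_{-r-1\le k\le r}|\lambda_k-\tilde\lambda_k|.
\]
The two recurrences coincide for $-N\le k\le N-1$, so $d_r\le d_{r+1}/2$ for
$0\le r<N$. Hence $d_0\le2^{1-N}\eta$. Since
$x_0=\Gamma_{\ell_0}(\lambda_{-1},\lambda_0)$, the bijection
$\pi^{-1}:\mathcal L\to X$ is continuous. As $\mathcal L$ is compact, it is a
homeomorphism.

\smallskip\noindent\emph{Chaos.}
A half-line from the origin carries at most one central configuration, so each
$P_i$ has at most one antipode. For any letters $i,j$ there is then a letter $l$
with $(i,l)$ and $(l,j)$ allowed: take $l=i$ if $(i,j)$ is allowed, and any third
letter otherwise, which exists by hypothesis. Any two finite admissible words can
thus be joined by any positive number of copies of one letter. It follows that
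$\sigma$ is mixing on $\mathcal L$ and has dense periodic points. Moreover every
letter has at least two allowed successors, which gives sensitive dependence and
entropy at least $\log2$. These properties pass to $\F|_X$ by conjugacy. \qed

\begin{remark}\label{rem:X}
In \cite[Section 2.4]{BDT} the invariant set, say $X'$, is defined through short
intervals $I_i$ around the $\bar\xi_i$. Each outer arc must have both ends on one
$\gamma(I_i)$, and consecutive intervals must not be antipodal. The intervals are
required to have the \emph{outer-arc property}: there is exactly one outer arc
from any point of $\gamma(I_i)$ to any other, or to itself. For short intervals
and large $h$ one has $X'=X$, with the same itineraries.

Indeed, by Lemma \ref{lem:outer} the map $x\mapsto(\xi,\hat\xi)$ is a local
diffeomorphism at $\bar x_i$. So the unique outer arc between two points of
$\gamma(I_i)$ starts in $U_i$, and $X'\subset X$. On the other hand,
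$|\lambda_k|\le M\delta$ and $\Gamma_i(0,0)=\bar x_i$ show that $X$ lies within
$O(1/h)$ of $\{\bar x_1,\dots,\bar x_m\}$, whence $X\subset X'$.

The outer-arc property can be dropped if one considers only outer arcs leaving at
an angle at most $\alpha_0$ from the normal, for any fixed $\alpha_0\in(0,\pi/2)$.
To see this, take a sequence of such arcs whose endpoints tend to $P_i$. By
uniform transversality, and since harmonic orbits have period $2\pi/\omega$, their
durations stay in a compact subset of $(0,2\pi/\omega)$. Any limit $(v,T)$ of their
initial velocities and durations satisfies
$P_i(1-\cos\omega T)=v\,\omega^{-1}\sin\omega T$, so $v$ is radial. Hence the
initial conditions tend to $\bar x_i$, and again $X'\subset X$ for short intervals.
\end{remark}

\section{Final remarks and conclusions}

The constant word $i$ corresponds to $\bar x_i$. By continuity of $\pi^{-1}$, the
admissible words that equal $i$ in the far past and $j$ in the far future give
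infinitely many orbits connecting the two homothetic trajectories, as in
\cite[Corollary 4.4]{BDT}.

The proof also applies to reflective Kepler billiards. A bounce is described by
$x=(\xi,\kappa)$, where $\kappa$ is the tangential component of $u$, and
$S^\out,S^\inn$ are the states just before and just after it. At $\eps=0$,
\[
 \Lambda^\out=\kappa\,\gamma\wedge t-\sqrt{1-\kappa^2}\,f'(\xi),\qquad
 \Lambda^\inn=\kappa\,\gamma\wedge t+\sqrt{1-\kappa^2}\,f'(\xi).
\]
The Jacobian determinant at $(\bar\xi,0)$ is $-2|P|f''(\bar\xi)\ne0$, so Lemma
\ref{lem:chart} holds. Lemma \ref{lem:outer} is not needed, and the rest is
unchanged.

Finally, \cite{BDT} also obtains a semi-conjugacy under weaker hypotheses, for
instance at strict but degenerate extrema of $|\gamma|$. We do not treat those
cases, in which $\pi$ is not claimed to be injective and Lemma \ref{lem:chart} is
not available.

\appendix
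\section{Keplerian hyperbolae through two states}\label{app}

The case $S=S'$ of (i) below is Rutherford's formula. Orbits are understood in the
regularized sense, so collision orbits are included.

\begin{lemma}\label{lem:ruth}
Let $\delta>0$, and let $\Lambda,\Theta_\pm$ be as in \eqref{eq:integrals}.
\begin{enumerate}
\item[(i)] Two states $S,S'$ lie on the same orbit of \eqref{eq:kepler} if and
only if
\begin{equation}\label{eq:ruth}
 \Lambda(S)=\Lambda(S')=\delta\tan\frac{\Theta_-(S)-\Theta_+(S')}{2}.
\end{equation}
\item[(ii)] The times at which an orbit lies in a given closed disc centred at
$0$ form an interval.
\end{enumerate}
\end{lemma}

\begin{proof}
The Levi-Civita substitution $z=w^2$, $u=w'/\bar w$, $ds=2|w|^2d\tau$, where now
$'=d/d\tau$, turns \eqref{eq:kepler} into
\[
 w''=w,\qquad|w'|^2-|w|^2=2\delta .
\]
In the variables $a\doteq(w-w')/2$ and $b\doteq(w+w')/2$ the flow is
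$(a,b)\mapsto(e^{-\tau}a,e^{\tau}b)$, and $\pm(a,b)$ represent the same state.
From $\bar ww'=\bar zu$ and $ww'=|z|u$ we get
\begin{equation}\label{eq:ab}
 2\bar ab=-\delta+i\Lambda,\qquad 2aw=z-|z|u,\qquad 2bw=z+|z|u .
\end{equation}
Thus $a,b\neq0$, $\Theta_-=2\arg a$ and $\Theta_+=2\arg b$. In particular
$\Lambda$, $\Theta_-$ and $\Theta_+$ are constant on orbits. Taking arguments in
the first identity gives $\tan(\arg b-\arg a)=-\Lambda/\delta$, that is,
\begin{equation}\label{eq:ruth0}
 \Lambda=\delta\tan\frac{\Theta_--\Theta_+}{2}.
\end{equation}
This proves that \eqref{eq:ruth} is necessary.

Conversely, assume \eqref{eq:ruth}. Comparing it with \eqref{eq:ruth0} for $S'$,
we find $\Theta_-(S)=\Theta_-(S')$ modulo $2\pi$. So the coordinates $a$ of the
two states differ by a non-zero real factor. After a time shift and possibly a
change of sign, they are equal. Since $\Lambda(S)=\Lambda(S')$, the first identity
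in \eqref{eq:ab} shows that the coordinates $b$ are then equal too. This proves (i).

Part (ii) holds because
$|z|=|ae^{-\tau}+be^{\tau}|^2=|a|^2e^{-2\tau}+|b|^2e^{2\tau}-\delta$ is a convex
function of $\tau$.
\end{proof}

\end{document}
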